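# A short proof of local existence for the relativistic Euler equations with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** In terms of the Makino variable and the ordinary velocity, the relativistic Euler equations are the Newtonian symmetric system with one matrix inserted in front of the material derivative. That matrix is a positive diagonal matrix plus a rank-one square. This gives a short proof of the local existence theorem of LeFloch and Ukai, for all velocities bounded away from the speed of light. The proof needs no Lorentz transformation, no constraint and no positivity lemma. The printed statement of their theorem omits conditions that its proof uses. We state these conditions and show by examples that they cannot be dropped.

## 1. Introduction

### The equations

Let $1/\epsilon$ be the speed of light. Replacing $(t,u,p)$ by $(t/\epsilon,\epsilon u,\epsilon^2p)$, we may take $\epsilon=1$. The unknowns are a density $\rho\ge0$ and a velocity $u\in\mathbb R^n$ with $|u|<1$. Put
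$$q=\rho+p,\qquad g=\frac1{1-|u|^2},\qquad D=\partial_t+u\cdot\nabla .$$
The relativistic Euler equations are
$$
\begin{aligned}
\mathcal E&:=\partial_t(qg-p)+\nabla\cdot(qg\,u)=0,\\
\mathcal M&:=\partial_t(qg\,u)+\nabla\cdot(qg\,u\otimes u)+\nabla p=0 .
\end{aligned}\tag{1}
$$
The pressure $p(\rho)$ is $C^1$ on $[0,\rho_*)$, where $\rho_*\le\infty$, and satisfies $p(0)=0$ and $0\le p'<1$. The sound speed and the Makino variable are
$$c=\sqrt{p'(\rho)},\qquad w(\rho)=\int_0^\rho\frac{c(s)}{q(s)}\,ds .$$
As in [5], the integral is assumed finite. The space $H^s_{ul}$ has the norm $\sup_y\|f\|_{H^s(B_1(y))}$. Throughout, $r>1+n/2$.

### The theorem

The main theorem of LeFloch and Ukai [5, Theorem 4.1] is printed as follows.

> **(P)** Suppose $\limsup_{\rho\to0}c/w<\infty$. For every $M$ there is $\kappa\in(0,1)$ such that data $\bar\rho,\bar u\in H^r_{ul}$ with $0\le\bar\rho\le M$ and $|\bar u|^2\le\kappa$ have a unique local solution $\rho,u\in C_tH^r_{ul}\cap C^1_tH^{r-1}_{ul}$, with $\rho\ge0$ and $|u|<1$.

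Read literally, (P) is false: both existence and uniqueness can fail (Section 4). Its meaning is determined by the proof in [5]. That proof applies Kato's theorem to a system whose unknowns are built from $w$ and $u$, and whose coefficients contain $c$ as a function of $w$. It therefore uses two hypotheses.

- **(H1)** The map $w:[0,\rho_*)\to[0,w_*)$ has an inverse $\rho=R(w)$, and $c=C(w)$ with $C$ smooth on $[0,w_*)$.
- **(H2)** The data satisfy $w(\bar\rho),\bar u\in H^r_{ul}$.

Transferring Sobolev regularity back from $w$ to $\rho$ also uses smoothness of $R$.

Uniqueness holds among tame solutions, a notion from [7] and [5, Section 5]. We call $(\rho,u)$ a *tame solution* if $w(\rho)$ and $u$ are $C^1$, (1) holds in distributions, and $Du=0$ in the interior of $\{\rho=0\}$. The definition in [5] also requires $\rho\in C^1$, so our uniqueness class contains theirs.

To state time continuity precisely, let
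$$Y_T=C([0,T];H^r_{ul})\cap C^1([0,T];H^{r-1}_{ul}).$$
Let $X_T$ consist of those $f\in C([0,T];H^r_{loc})\cap C^1([0,T];H^{r-1}_{loc})$ for which $(f,\partial_tf)$ is bounded in $H^r_{ul}\times H^{r-1}_{ul}$. Call $f\in H^r_{ul}$ *translation-continuous* if $f(\cdot+h)\to f$ in $H^r_{ul}$ as $h\to0$. This property is sometimes included in the definition of $H^r_{ul}$.

**Theorem 1.** *Assume* (H1). *Let $M<\rho_*$ and $\kappa<1$ be arbitrary. Let the data satisfy* (H2), *$0\le\bar\rho\le M$ and $|\bar u|^2\le\kappa$. Then for some $T>0$ there is a unique tame solution on $[0,T]\times\mathbb R^n$. Moreover:*

1. *$\rho\ge0$, $\sup|u|<1$, and $w(\rho),u\in X_T$.*
2. *If $R$ is smooth on $[0,w_*)$, then $\rho\in X_T$ and the solution is classical.*
3. *If $w(\bar\rho)$ and $\bar u$ are translation-continuous, then $X_T$ can be replaced by $Y_T$ in both statements.*

This is the LeFloch–Ukai theorem with its tacit conditions written out, and with "some $\kappa$" improved to "every $\kappa<1$". By uniqueness, the solution extends to a maximal time interval.

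Hypothesis (H1) holds for every polytrope $p=k\rho^\gamma$ with $\gamma>1$, on the range where $p'<1$. Indeed,
$$C(w)=\sqrt\gamma\,\tan\frac{(\gamma-1)w}{2\sqrt\gamma},\qquad R=\Big(\frac{C^2}{k\gamma}\Big)^{1/(\gamma-1)}.$$
Here $R$ is smooth when $2/(\gamma-1)$ is an integer, for instance when $\gamma=\frac43,\frac75,\frac53,2,3$.

### Earlier proofs, and what is new

The use of $w$ to handle vacuum comes from the Newtonian theory of Makino, Ukai and Kawashima [7]. Makino and Ukai [6] treated (1) away from vacuum.

LeFloch and Ukai use generalized Riemann invariants and the direction $u/|u|$. Their system degenerates at $u=0$. They therefore apply a Lorentz boost, straighten the tilted initial surface, and prove positivity of the resulting matrix for small velocities. Later work such as [1] relies on this proof.

The simplest earlier route that I know is covariant. Rendall [10] brought the Makino variable into general relativity. Brauer and Karp [3, Section 3] gave a cleaner reduction for polytropes, which Oliynyk also uses [8]. It has four steps:

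1. Project the equations along and orthogonally to the four-velocity $U$.
2. Add multiples of the differentiated constraint $U^\alpha U_\alpha=-1$, and introduce the Makino variable, to obtain a symmetric system in $n+2$ unknowns.
3. Analyze the principal symbol to show that the coefficient of $\partial_t$ is positive.
4. Prove that the constraint propagates.

That route also needs no smallness of the velocity. Related systems in the spatial components of $U$, for positive density, appear in [9, Section 2] and [11].

**What is new here** is the normal form (3)–(4) below and its direct derivation from (1). A single identity, (5), replaces all four steps. The velocity remains the original unknown, so there is no constraint to propagate or eliminate. Symmetry and positivity can be read off the formula. The underlying energy is the covariant one in different variables, so the gain is in the proof.

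As in [5], the analytic input is the standard theorem on symmetric hyperbolic systems. No lemma from the fluid papers above is used. The whole proof is in Sections 2 and 3.

## 2. The symmetric form

Hypothesis (H1) has two immediate consequences.

- $C(0)=0$, since $q\le2\rho$ and $w$ is finite.
- $c>0$ for $\rho>0$, since a solution of $dw/d\rho=C(w)/q$ that meets a zero of $C$ is constant. In particular, $R$ is $C^1$ for $w>0$.

Put $b=c\,Dw+g\,u\cdot Du$, and consider the system
$$
\begin{aligned}
F&:=(1-c^2)\,Dw+c\,\nabla\cdot u+c\,b=0,\\
G&:=g\,Du+c\,\nabla w+g\,b\,u=0 .
\end{aligned}\tag{2}
$$
With the column vectors $V=(w,u)$ and $\ell=(c,gu)$, we have $b=\ell\cdot DV$. So (2) reads
$$
S\,DV+c\begin{pmatrix}\nabla\cdot u\\ \nabla w\end{pmatrix}=0,\tag{3}
$$
where
$$
S=\begin{pmatrix}1-c^2&0\\0&gI\end{pmatrix}+\ell\,\ell^{\mathsf T}.\tag{4}
$$
This is $A_0\partial_tV+\sum_jA_j\partial_jV=0$ with
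$$A_0=S,\qquad A_j=u_jS+c\begin{pmatrix}0&e_j^{\mathsf T}\\ e_j&0\end{pmatrix}.$$
These matrices are symmetric and smooth in $(w,u)$, including at $w=0$ and at $u=0$. Since $g\ge1$, we have $S\ge(1-c^2)I>0$.

**Lemma 2.** *For $C^1$ functions with $\rho>0$ and $|u|<1$,*
$$
\begin{pmatrix}\mathcal E\\ \mathcal M\end{pmatrix}
=q\begin{pmatrix}1&u^{\mathsf T}\\ u&I\end{pmatrix}
\begin{pmatrix}gF/c\\ G\end{pmatrix}.\tag{5}
$$
*The square matrix has determinant $1-|u|^2>0$. Hence* (1) *and* (3) *are equivalent where $\rho>0$.*

*Proof.* We have $d\rho=(q/c)\,dw$, $dp=qc\,dw$ and $Dg=2g^2\,u\cdot Du$. Therefore
$$
a:=D(qg)+qg\,\nabla\cdot u
=qg\Big[\Big(\frac1c+c\Big)Dw+2g\,u\cdot Du+\nabla\cdot u\Big]
=qg\Big(\frac Fc+b\Big).
$$
By the product rule,
$$
\mathcal M=a\,u+qg\,Du+\nabla p=q\Big(\frac{gF}c\,u+G\Big),
$$
$$
\mathcal E=a-\partial_tp=q\Big(\frac{gF}c+gb-c\,\partial_tw\Big).
$$
Finally, $g|u|^2=g-1$ gives
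$$u\cdot G=(b-c\,\partial_tw)+(g-1)b=gb-c\,\partial_tw. \qquad\square$$

With $\epsilon$ restored, $g=(1-\epsilon^2|u|^2)^{-1}$ and $S=\operatorname{diag}(1-\epsilon^2c^2,\,gI)+\epsilon^2\ell\ell^{\mathsf T}$. At $\epsilon=0$ we get $S=I$, and (3) is the Newtonian system of [7].

## 3. Proof of Theorem 1

We use Kato's theorem [4] in the following form. The appendix recalls how it follows from the usual $H^r$ statement.

**Theorem K.** *Let $A_0,\dots,A_n$ be smooth symmetric matrix functions on an open convex set $\mathcal O\subset\mathbb R^d$, with $A_0>0$. Let $\bar V\in H^r_{ul}$ take values in a compact subset of $\mathcal O$. Then for some $T>0$ the problem*
$$A_0(V)\partial_tV+\sum_jA_j(V)\partial_jV=0,\qquad V(0)=\bar V,$$
*has a solution $V\in X_T$ with values in a compact subset of $\mathcal O$. It is the only $C^1$ solution with values in $\mathcal O$. If $\bar V$ is translation-continuous, then $V\in Y_T$.*

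**Step 1: solving (3).** Extend $C$ smoothly to an interval $J=(-\eta,w_*)$ on which $|C|<1$, and let $\mathcal O=J\times\{|u|<1\}$. The data $(w(\bar\rho),\bar u)$ take values in the compact set $[0,w(M)]\times\{|u|^2\le\kappa\}$. Theorem K gives a solution $(w,u)\in X_T$ of (3) with $\sup|u|<1$. By Sobolev embedding it is $C^1$ with bounded derivatives.

**Step 2: the sign of $w$.** The equation $F=0$ says that
$$Dw=-C(w)\,(\nabla\cdot u+g\,u\cdot Du).$$
Since $C(0)=0$, there is a constant $K$ with
$$|Dw|\le K|w|.\tag{6}$$
Along each particle path $\dot x=u(t,x)$, the function $w$ is therefore either identically zero or never zero. Every point lies on such a path starting at $t=0$. Hence $w\ge0$, and we define $\rho=R(w)\ge0$.

Where $\rho=0$, equation (3) reduces to $S\,DV=0$, so $Du=0$ there.

**Step 3: the Euler equations hold.** Let $\Omega$ be the union of $\{\rho>0\}$ and the interior of $\{\rho=0\}$. This set is dense. Equations (1) hold on the first part by Lemma 2, and trivially on the second. If $R$ is $C^1$ up to $0$, then $\rho\in C^1$, and (1) holds everywhere by continuity.

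For general $R$ we use a cutoff. The pressure is still $C^1$, because $dp/dw=qc$ extends continuously by $0$ to $w=0$. Each equation in (1) has the form
$$\partial_tm+\nabla\cdot(mu)=f,$$
where $(m,f)$ is $(qg,\partial_tp)$ or $(qgu_j,-\partial_jp)$. Both $m$ and $f$ are continuous and vanish where $w=0$.

Let $\theta_\delta=\theta(w/\delta)$, where $\theta$ is smooth, equals $0$ on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Then, everywhere,
$$\partial_t(\theta_\delta m)+\nabla\cdot(\theta_\delta mu)=\theta_\delta f+m\,D\theta_\delta .$$
By (6), $D\theta_\delta$ is bounded uniformly in $\delta$. It is supported in $\{w\le2\delta\}$, where $m=O(R(2\delta))\to0$. Letting $\delta\to0$ gives (1) in distributions. Thus $(\rho,u)$ is a tame solution.

**Step 4: uniqueness and regularity.** Take any tame solution with the same data. It satisfies (3) where $\rho>0$, by Lemma 2. It satisfies (3) in the interior of $\{\rho=0\}$, because $c=0$ and $DV=0$ there. The union of these sets is dense and $V$ is $C^1$, so (3) holds everywhere. Uniqueness now follows from Theorem K.

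Assertion 1 was proved in Steps 1 and 2. Assertion 2 holds because composition with a smooth function preserves $X_T$. Such composition also preserves $Y_T$, so assertion 3 follows from the last sentence of Theorem K. $\square$

**Remarks.**

(a) By Step 2, a particle with $\bar\rho=0$ and $\bar u=0$ stays at rest and in vacuum. So the support of the solution does not expand, as observed in [5, Section 5].

(b) Suppose that $\inf\bar\rho>0$, and that $p$ is smooth with $p'>0$ for $\rho>0$. Then the proof works with $J=(0,w_*)$. No smoothness of $C$ or $R$ at $0$ is needed, and (H2) is equivalent to $\bar\rho,\bar u\in H^r_{ul}$. This recovers local existence away from vacuum [6].

## 4. The conditions missing from (P) cannot be dropped

This section is not used in the proof. Each pressure law below is prescribed near $\rho=0$ and extended smoothly with $0<p'<1$. All the examples satisfy the hypotheses of (P), with arbitrarily small velocity.

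**Example 1: uniqueness needs tameness.** If $\rho\equiv0$, every velocity field solves (1).

In the next two examples, $n=1$ and $\bar u=0$. For any $C^1$ solution, the momentum equation then gives
$$\partial_tu=-\frac{\partial_xp}{q}=-c\,\partial_xw\qquad\text{at }t=0,\text{ wherever }\bar\rho>0.\tag{7}$$

**Example 2: (H2) cannot be replaced by $\bar\rho,\bar u\in H^r_{ul}$.** Let $p=\rho^{4/3}$, and let $0\le\bar\rho\in C_c^\infty$ equal $x^2$ near $0$. By (7), $|\partial_tu(0,x)|\sim\frac83|x|^{-1/3}$ as $x\to0$. So there is no $C^1$ solution.

**Example 3: (H1) cannot be replaced by $\limsup c/w<\infty$.** For small $w$, define a pressure law parametrically by
$$C=w^{5/4},\qquad q=\exp\big(-4w^{-1/4}+\tfrac49w^{9/4}\big),\qquad \rho=\int_0^w\frac qC,\qquad p=\int_0^wqC .$$
Then $\rho+p=q$, $dp/d\rho=C^2$ and $C\,d\rho/q=dw$. So $w$ is the Makino variable, and $c/w\to0$. The function $R$ is smooth and flat at $0$.

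Let $0\le\bar w\in C_c^\infty$ be small and equal to $x^2$ near $0$. Both $\bar w$ and $\bar\rho=R(\bar w)$ are smooth. But (7) gives $\partial_tu(0,x)=-2x|x|^{5/2}$ near $0$. This function is not $C^4$, hence not in $H^5_{loc}$. So (P) fails for $r=6$.

In the last two examples, $\phi\in C_c^\infty(-1,1)$ satisfies $0\le\phi\le\phi(0)=1$.

**Example 4: regularity of $\rho$ needs a condition on $R$.** Let $n=1$, $r=2$ and $p=\rho^\gamma$ with $\gamma>3$. Then (H1) holds, and $R'(w)\to\infty$ like a negative power of $w$ as $w\to0$.

Choose a small smooth $\bar\rho>0$ that equals $\rho_j=e^{-j}$ on $[3j-1,3j+1]$ for $j\ge j_0$, and such that $\log\bar\rho$ has bounded derivatives of every positive order. Set
$$w_j=w(\rho_j),\qquad \delta_j=w_j^2,\qquad \alpha_j=\delta_j^{3/2}R'(w_j)^{-1/2},$$
$$\operatorname{artanh}\bar u=\sum_{j\ge j_0}\alpha_j\,\phi\Big(\frac{x-3j}{\delta_j}\Big).$$
Then $\bar\rho,w(\bar\rho)\in C_b^\infty$ and $\bar u\in H^2$, so Theorem 1 applies.

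The equations $F\pm G/g=0$ say that the Riemann invariants $\operatorname{artanh}u\pm w$ are transported with speeds $\lambda_\pm=(u\pm c)/(1\pm uc)$. Both speeds lie in $(-1,1)$. Hence, for $|x-3j|\le\frac12$ and $t\le\min(T,\frac14)$,
$$w=w_j+\tfrac12(f_+-f_-),\qquad \operatorname{artanh}u=\tfrac12(f_++f_-),$$
where $f_\pm$ is the $j$-th bump transported with speed $\lambda_\pm=\pm C(w_j)+O(\alpha_j)$.

Fix such a $t>0$. For large $j$ we have $\alpha_j\ll\delta_j\ll tC(w_j)$, so $f_+$ and $f_-$ are supported in disjoint intervals of length $L=O(\delta_j)$. On the interval of $f_+$, the function $h=\rho-\rho_j$ vanishes at both ends, and its maximum is asymptotic to $\frac12R'(w_j)\alpha_j$. The inequality $\sup|h|\le L^{3/2}\|h''\|_{L^2}$ gives
$$\|\rho(t)\|_{H^2(3j-1,3j+1)}\gtrsim R'(w_j)^{1/2}\to\infty .$$
So $\rho(t)\notin H^2_{ul}$ for all small $t>0$.

**Example 5: continuity in $H^r_{ul}$ can fail for data that are not translation-continuous.** Let $n=2$ and $r=3$, and let $\rho>0$ be constant. For small $\alpha>0$, put
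$$u=\big(\alpha,\,f(x_1-\alpha t)\big),\qquad f(s)=\alpha\sum_{j\ge1}j^{-3}\phi(s-3j)\sin js .$$
Since $Du=0$ and $\nabla\cdot u=0$, this is a solution. We have $f\in H^3_{ul}$, but $\|f(\cdot-\pi/j)-f\|_{H^3_{ul}}\not\to0$. So $u\in X_T\setminus Y_T$.

## Appendix: the uniformly local form of Kato's theorem

This material is standard and independent of the fluid equations. After a translation, assume $0\in\mathcal O$.

**The $H^r$ theorem** ([4]; for real $r$ see also [2, Chapter 10]). Consider data in a bounded subset of $H^r$, with values in a fixed compact subset of $\mathcal O$. They have solutions on a common interval $[0,T]$. These solutions are bounded in $C([0,T];H^r)\cap C^1([0,T];H^{r-1})$, take values in a fixed compact set $\mathcal K\subset\mathcal O$, and depend continuously on the data in that space.

The usual proof of continuous dependence does not require $r$ to be an integer. It applies Duhamel's formula in $L^2$ to $(1-\Delta)^{r/2}V$, whose commutator source term is locally Lipschitz from $H^r$ to $L^2$.

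**Local uniqueness.** Choose $\Lambda>0$ such that $\Lambda A_0+\sum_j\nu_jA_j\ge0$ on $\mathcal K$ for all unit vectors $\nu$. Let $V,\tilde V$ be $C^1$ solutions, with $V$ taking values in $\mathcal K$, and put $Z=V-\tilde V$. With $\partial_0=\partial_t$, symmetry gives
$$\sum_{\mu=0}^n\partial_\mu\big(Z\cdot A_\mu(V)Z\big)=O(|Z|^2)$$
on compact sets. Integrate over a truncated backward cone of speed $\Lambda$. The lateral flux is nonnegative, so Gronwall's lemma shows that $Z=0$ in the cone if $Z=0$ on its base.

**Patching.** Take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $B_2(0)$. Let $V_y$ be the solution with data $\chi(\cdot-y)\bar V$. The $H^r$ theorem applies uniformly in $y$. Shrink $T$ so that $\Lambda T\le1$. By local uniqueness, $V_y(t,x)$ does not depend on $y$ as long as $|x-y|\le1$. The common value defines a solution $V\in X_T$.

**Continuity in $H^r_{ul}$.** If $\bar V$ is translation-continuous, the family $\{\chi\,\bar V(\cdot+y)\}_y$ is relatively compact in $H^r$, by the Kolmogorov–Riesz criterion. By continuous dependence, the corresponding solutions form a relatively compact subset of $C([0,T];H^r)$, so they are equicontinuous. Hence $V\in C([0,T];H^r_{ul})$, and the equation gives $V\in Y_T$.
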